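\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Weak-strong stability for the 1D Vlasov-Poisson equation]
{A short proof of weak-strong stability for the one dimensional
Vlasov-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Coulomb or gravitational particles in dimension one, and the
Vlasov-Poisson equation that describes their mean field limit. Hauray showed
that a solution with bounded density $\rho$ is stable, for the distance $W_1$,
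among all measure solutions. His proof lifts both solutions to the space of
trajectories by the superposition principle, and then couples them. We prove the
theorem directly from the weak formulation, with one test function and one
elementary inequality on the difference of the two fields. On the torus, the
exponent $\sqrt2\,t+8\int_0^t\|\rho_s\|_\infty\,ds$ is lowered to
$3\int_0^t\|\rho_s\|_\infty\,ds$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The particles and their limit equation}

Let $N$ particles have positions $X_i$ in $\T=\R/\Z$ and velocities $V_i$ in
$\R$. With Coulomb interaction and in the mean field scaling, they obey
\begin{equation}\label{eq:part}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j=1}^N K(X_i-X_j),
\end{equation}
understood in integral form. The periodic kernel $K$, called $-W'$
in~\cite{Hau}, is given by
\[
K(x)=\tfrac12-x\quad\text{for }0<x<1,\qquad K(0)=0 .
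\]
Thus $K$ is odd, $|K|\le\frac12$, and $K'=\delta_0-1$ in the sense of
distributions. The attractive case and the whole line are treated in
Section~\ref{sec:var}.

Let $\Omega=\T\times\R$, with its Euclidean distance. A probability $\nu$ on
$\Omega$ creates the field
\[
E[\nu](x):=\int_\Omega K(x-y)\,\nu(dy,dw),
\]
which is defined at \emph{every} $x\in\T$ and bounded by $\frac12$. The limit
model is the Vlasov-Poisson equation
\begin{equation}\label{eq:VP}
\partial_t\nu_t+v\,\partial_x\nu_t+\partial_v\bigl(E[\nu_t]\,\nu_t\bigr)=0 .
\end{equation}

\begin{defi}\label{def:sol}
A measure solution of~\eqref{eq:VP} is a weakly continuous family
$(\nu_t)_{t\ge0}$ of probabilities on $\Omega$ such that, for all $t>0$ and
$\psi\in C^1_c([0,t]\times\Omega)$,
\begin{equation}\label{eq:weak}
\int\psi_t\,d\nu_t-\int\psi_0\,d\nu_0
=\int_0^t\!\!\int\bigl(\partial_s\psi_s+v\,\partial_x\psi_s
+E[\nu_s]\,\partial_v\psi_s\bigr)\,d\nu_s\,ds .
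\end{equation}
\end{defi}

This is the usual notion of distributional solution. As in any statement about
all times, we work with the representative that is continuous in time,
and~\eqref{eq:weak} then follows by cutting off in time and mollifying $\psi$;
see \cite[Lemma~8.1.2]{AGS}. Such solutions exist for all initial data with a
first moment in $v$, by \cite[Theorem~1.7]{Hau}, which extends a result of Zheng
and Majda~\cite{ZM}. No existence result is used below.

\subsection{The formulation with processes}

Following \cite{Hau}, a process $Z_t=(X_t,V_t)$ with continuous paths in
$\Omega$ and time marginals $\nu_t$ is said to solve the \emph{nonlinear ODE}
if, almost surely and for all $t\ge0$,
\begin{equation}\label{eq:NL}
X_t=X_0+\int_0^tV_s\,ds,\qquad V_t=V_0+\int_0^tE[\nu_s](X_s)\,ds .
\end{equation}
The chain rule gives the following well-known fact.

\begin{lem}\label{lem:chain}
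The time marginals of a solution of~\eqref{eq:NL} form a measure solution
of~\eqref{eq:VP}. So do the empirical measures
$\mu^N_t=\frac1N\sum_i\delta_{(X_i(t),V_i(t))}$ of a solution
of~\eqref{eq:part}.
\end{lem}

Conversely, every measure solution comes from a process. This is a much deeper
fact, Ambrosio's superposition principle \cite[Theorem~3.2]{Amb}, and we shall
not need it.

\subsection{The weak-strong stability estimate}

Let $W_1$ be the Wasserstein distance of order one on $\Omega$, with values in
$[0,+\infty]$. All we use about it is the Kantorovich-Rubinstein formula
\cite[Theorem~1.14]{Vil}: for any two probabilities $\mu$ and $\nu$,
\begin{equation}\label{eq:KR}
W_1(\mu,\nu)=\sup\Bigl\{\int\varphi\,d(\nu-\mu)\ :\
\varphi\text{ bounded and $1$-Lipschitz}\Bigr\}.
\end{equation}
The supremum may be restricted to $\varphi\in C^1_c(\Omega)$ with
$|\nabla\varphi|\le1$. To see this, truncate $\varphi(z)$ between
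$\pm(R-|z|)_+$, mollify, and use dominated convergence.

\begin{thm}\label{thm:main}
Let $f$ and $\nu$ be measure solutions of~\eqref{eq:VP}, and let $\rho_s$ be the
marginal of $f_s$ in position. At every time $t$ such that
$A(t):=\int_0^t\|\rho_s\|_\infty\,ds$ is finite,
\[
W_1(f_t,\nu_t)\le e^{3A(t)}\,W_1(f_0,\nu_0).
\]
\end{thm}

Since $3A(t)\le\sqrt2\,t+8A(t)$, this contains Hauray's main result
\cite[Theorem~1.9]{Hau}, and no moment assumption is required. By
Lemma~\ref{lem:chain} it also contains the version for two solutions
of~\eqref{eq:NL}, which is \cite[Theorem~1.8]{Hau}.

The singularity of $K$ is handled entirely by the next lemma, in which time
plays no role.

\begin{lem}\label{lem:key}
Let $f$ and $\nu$ be probabilities on $\Omega$, and assume that the marginal
$\rho$ of $f$ in position is a bounded function. Then
\[
\int_\Omega\bigl|E[\nu]-E[f]\bigr|\,d\nu\le2\,\|\rho\|_\infty\,W_1(f,\nu).
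\]
\end{lem}

Notice that the integral is taken against the singular measure $\nu$. The idea
is the following. If $\sigma$ is the marginal of $\nu$ in position, then
$G=E[\nu]-E[f]$ satisfies $G'=\sigma-\rho$. When $\sigma$ is a function,
$|G|G'$ is an exact derivative, so that
\begin{equation}\label{eq:id}
\int|G|\,d\sigma=\int|G|\,\rho\,dx .
\end{equation}
Atoms destroy this identity: for $\sigma=\delta_0$ and $\rho=1$, the two sides
are $0$ and $\frac14$. But thanks to the convention $K(0)=0$, they can only
lower the left-hand side.

\medskip
Let us compare with earlier proofs.
\begin{itemize}
\item The proof in~\cite{Hau} applies the superposition principle, glues the two
resulting laws on trajectories along an optimal initial coupling, and bounds the
probability that two independent pairs of particles are ordered differently.
This Lagrangian scheme is kept in the extensions to massless electrons
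\cite{HKI}, \cite[Lemma~4.1]{GPI} and to the Vlasov-Poisson-Fokker-Planck
equation~\cite{HS}. None of its three steps appears here. We only solve an ODE
with a regular vector field, and $\nu$ enters only through~\eqref{eq:weak}.

\item Testing against a solution of the backward transport equation with a
regularized field is the classical Holmgren method; see
\cite[Proposition~8.1.7]{AGS}. The use of $W_1$ for Vlasov equations goes back
to Dobrushin~\cite{Dob}.

\item The closest argument that we know is due to Iacobelli
\cite[Appendix~A]{Iac}. She proves weak-strong uniqueness on the line, with a
source term, for solutions that are continuous in time with values in a weighted
$L^1$ space. She too relates the field to the transport distance in position,
moves the estimate onto the density of the regular solution, and regularizes the
field to justify her test functions. We have consulted only part of that
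appendix, and for integrable solutions we claim no novelty for this strategy or
for~\eqref{eq:id}. Our contribution is to obtain in this way the $W_1$ estimate
for arbitrary measures, atoms included, which is what the mean field limit
requires.
\end{itemize}

\subsection{Mean field limit and propagation of chaos}

Taking $\nu=\mu^N$ in Theorem~\ref{thm:main}, as Lemma~\ref{lem:chain} allows,
we recover the two corollaries of~\cite{Hau} with the smaller exponent. The
convergence itself was first established by Trocheris~\cite{Tro}.

\begin{cor}
Let $f$ and $t$ be as in Theorem~\ref{thm:main}. Every solution
of~\eqref{eq:part} satisfies
\[
W_1(f_t,\mu^N_t)\le e^{3A(t)}\,W_1(f_0,\mu^N_0).
\]
For a random solution, it follows that
$\E\,W_1(f_t,\mu^N_t)\le e^{3A(t)}\,\E\,W_1(f_0,\mu^N_0)$.
\end{cor}

\section{Proofs of the main results}

Throughout, $\eta_\ep$ is a smooth even probability density supported in
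$[-\ep,\ep]$, with $0<\ep<\frac14$, and convolutions act on the position
variable.

\subsection{Proof of Lemma~\ref{lem:key}}

Let $\sigma$ be the marginal of $\nu$ in position, and
$G:=E[\nu]-E[f]=K*(\sigma-\rho)$.

\medskip
\noindent{\sl Step 1. From $\sigma$ to the Lebesgue measure.}
The smooth function $g:=\eta_\ep*G$ satisfies
$g'=\eta_\ep*\sigma-\eta_\ep*\rho$, and
$\int_\T|g|g'\,dx=\frac12\int_\T(g|g|)'\,dx=0$. Since $\eta_\ep$ is even and
nonnegative, we get
\[
\int|\eta_\ep*g|\,d\sigma
\le\int|g|\,(\eta_\ep*\sigma)\,dx
=\int|g|\,(\eta_\ep*\rho)\,dx
\le\|\rho\|_\infty\|G\|_{L^1}.
\]
As $\ep\to0$, the kernel $\eta_\ep*\eta_\ep*K$ stays bounded and tends to $K$ at
every point: by continuity away from $0$, and by oddness at $0$. Hence
$\eta_\ep*g\to G$ boundedly and everywhere, and
\[
\int|G|\,d\sigma\le\|\rho\|_\infty\|G\|_{L^1}.
\]

\noindent{\sl Step 2. The $L^1$ norm of $G$.}
Let $h:=\sign G$. The function $K*h$ has derivative $h-\int_\T h$, so it is
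$2$-Lipschitz. By Fubini's theorem, the oddness of $K$ and~\eqref{eq:KR},
\[
\|G\|_{L^1}=\int_\T hG\,dx=\int_\Omega(K*h)(x)\,d(f-\nu)\le2\,W_1(f,\nu).
\]
The lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We write
\[
M_s:=\|\rho_s\|_\infty,\qquad D(s):=W_1(f_s,\nu_s),\qquad
I(s):=\int\bigl|E[\nu_s]-E[f_s]\bigr|\,d\nu_s\le1 .
\]
We may assume $D(0)<\infty$, and we only consider times $t$ with $A(t)<\infty$.

\medskip
\noindent{\sl Step 1. The test function.}
Since $\T$ has length one, $M_s\ge1$. As $\partial_xE[f_s]=\rho_s-1$, the field
$E[f_s]$ is $M_s$-Lipschitz. Therefore $E^\ep_s:=\eta_\ep*E[f_s]$ satisfies
\begin{equation}\label{eq:Eep}
|\partial_xE^\ep_s|\le M_s,\qquad |E^\ep_s-E[f_s]|\le\ep M_s
\qquad\text{everywhere on }\T .
\end{equation}
Moreover $E^\ep_s=(\eta_\ep*K)*\rho_s$ with $\rho_s$ weakly continuous in $s$,
so $E^\ep$ and $\partial_xE^\ep$ are bounded and continuous in $(s,x)$. The
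vector field $(v,E^\ep_s(x))$ thus has a global flow $\Phi_{t,s}(z)$, from time
$s$ to time $t$, which is $C^1$ in $(s,z)$. The Jacobian matrix of this vector
field has norm $\max(1,|\partial_xE^\ep_s|)\le M_s$, so for $s\le t$ the map
$\Phi_{t,s}$ is Lipschitz with constant $e^{A(t)-A(s)}$.

Fix $t$ and $\varphi\in C^1_c(\Omega)$ with $|\nabla\varphi|\le1$, and set
$\psi_s:=\varphi\circ\Phi_{t,s}$ for $s\in[0,t]$. This function is $C^1$, and it
has compact support because $|E^\ep|\le\frac12$. It is constant along the flow,
and so
\begin{equation}\label{eq:psi}
\partial_s\psi_s+v\,\partial_x\psi_s=-E^\ep_s\,\partial_v\psi_s,\qquad
\psi_t=\varphi,\qquad |\nabla\psi_s|\le e^{A(t)-A(s)} .
\end{equation}

\noindent{\sl Step 2. The estimate.}
Insert $\psi$ in~\eqref{eq:weak}, for $\nu$ and for $f$, and subtract:
\begin{align*}
\int\varphi\,d(\nu_t-f_t)=\int\psi_0\,d(\nu_0-f_0)
&+\int_0^t\!\!\int\bigl(E[\nu_s]-E[f_s]\bigr)\,\partial_v\psi_s\,d\nu_s\,ds\\
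&+\int_0^t\!\!\int\bigl(E[f_s]-E^\ep_s\bigr)\,\partial_v\psi_s\,
d(\nu_s-f_s)\,ds .
\end{align*}
By~\eqref{eq:Eep} and~\eqref{eq:psi}, the last term is at most
$2\ep A(t)e^{A(t)}$. We bound the first two with~\eqref{eq:KR}
and~\eqref{eq:psi}, let $\ep\to0$, and take the supremum over $\varphi$. This
gives
\[
e^{-A(t)}D(t)\le u(t):=D(0)+\int_0^te^{-A(s)}I(s)\,ds .
\]
The function $u$ is Lipschitz, and by Lemma~\ref{lem:key}, for almost every $s$,
\[
u'(s)=e^{-A(s)}I(s)\le2M_s\,e^{-A(s)}D(s)\le2M_s\,u(s).
\]
Hence $u(t)\le e^{2A(t)}D(0)$, and $D(t)\le e^{3A(t)}D(0)$. \qed

\subsection{Proof of Lemma~\ref{lem:chain}}

The paths of a solution of~\eqref{eq:NL} are locally Lipschitz, so its marginals
are weakly continuous, and for $\psi\in C^1_c([0,t]\times\Omega)$
\[
\psi_t(Z_t)-\psi_0(Z_0)=\int_0^t\bigl(\partial_s\psi_s+v\,\partial_x\psi_s
+E[\nu_s]\,\partial_v\psi_s\bigr)(Z_s)\,ds .
\]
The integrand is bounded, and taking expectations gives~\eqref{eq:weak}.
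In~\eqref{eq:part}, the force on particle $i$ is $E[\mu^N_s](X_i(s))$. The
trajectory of a particle chosen uniformly at random therefore
solves~\eqref{eq:NL}, with marginals $\mu^N_s$. \qed

\subsection{The attractive case and the whole line}\label{sec:var}

Replacing $K$ by $-K$ changes neither side of Lemma~\ref{lem:key}, nor the
bounds~\eqref{eq:Eep}. So Theorem~\ref{thm:main} holds as stated for the
gravitational interaction.

On $\Omega=\R\times\R$, with $K=\pm\frac12\sign$, it holds with $t+2A(t)$ in
place of $3A(t)$. Three points of the proof change.
\begin{itemize}
\item In Step~1 of Lemma~\ref{lem:key}, $\int_\R|g|g'\,dx=0$ because $g$ tends
to $0$ at $\pm\infty$.

\item In Step~2 of that lemma, take $h=\mathbf 1_{[-R,R]}\sign G$. Then $K*h$ is
bounded and $1$-Lipschitz, and letting $R\to\infty$ gives
$\|G\|_{L^1}\le W_1(f,\nu)$. Thus $I(s)\le M_sD(s)$.

\item The bounds~\eqref{eq:Eep} still hold, but $M_s$ may be less than $1$. We
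bound the Jacobian matrix by $1+M_s$, so that $s+A(s)$ replaces $A(s)$ in the
exponentials of~\eqref{eq:psi} and of the definition of $u$.
\end{itemize}
We obtain $e^{-t-A(t)}D(t)\le u(t)$ and $u'\le Mu$, whence
$D(t)\le e^{t+2A(t)}D(0)$.

\end{document}
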